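\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fpx}{\mathbb{F}_p^{\times}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}_K}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rep}{\varphi_{E,p}}

\theoremstyle{plain}
\newtheorem*{thmI}{Theorem I (Two irreducibility criteria)}
\newtheorem*{thmII}{Theorem II (Explicit form of Momose's theorem)}
\newtheorem*{thmIII}{Theorem III (Homotheties)}
\newtheorem{proposition}{Proposition}[section]
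\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{remarks}{Remarks}

\title{The isogeny character without split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of David's effective version of Momose's theorem on
isogenies of prime degree over a Galois number field. We first show that one
prime of ordinary or multiplicative reduction, split or not, determines the
ramification of the twelfth power of the isogeny character. We then treat curves
that are supersingular at all small primes by testing the reciprocity law on
small algebraic integers. This removes the effective Chebotarev theorem and the
enumeration of cases from the proof, and gives a bound with no unspecified
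constant. David's irreducibility criteria and her theorem on homotheties in the
reducible case follow as well.
\end{abstract}

\section*{Introduction}

The subject of this note is the character through which Galois acts on the kernel
of an isogeny of large prime degree. Our main purpose is to simplify the proof of
its effective classification by David \cite{Dav} (Theorem~II below). Her
irreducibility criteria (Theorem~I) and her result on homotheties (Theorem~III)
come out of the same argument.

Throughout, $K\subset\mathbb{C}$ is a number field, Galois over $\Q$ with group
$G$, and $G_K$ is its absolute Galois group. Let $E$ be an elliptic curve over
$K$ and $p$ a prime number. We write $\rep$ for the representation of $G_K$ on
$E[p]$ and $\chi_p$ for its determinant, the cyclotomic character. A prime of $K$
is called \emph{multiplicative}, \emph{ordinary} or \emph{supersingular}
according to the reduction that $E$ acquires there after a finite extension.

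For a fixed curve without complex multiplication, $\rep$ is surjective when $p$
is large (Serre \cite{Se}). Over $\Q$ it is irreducible for every curve once
$p>163$ (Mazur \cite{Maz}). Over a number field, Momose \cite[Theorem~A]{Mom}
listed the shapes that a reducible $\rep$ can have when $p$ exceeds a bound
depending on the field alone, and David expressed such a bound in terms of the
following quantities.

\begin{notation}
Let $d$, $h$, $R$ and $r$ be the degree, class number, regulator and unit rank of
$K$, and let $\Delta$ be the absolute value of its discriminant. Let $\delta>0$
be a lower bound for $d\log H$ on the elements of infinite order of $K^\times$,
where $H$ is the absolute Weil height. As in \cite{Dav}, put
\[
C_1=\tfrac12\,r^{r+1}\delta^{1-r},\qquad C_2=\exp(12dC_1R),\qquad
C(K,n)=\bigl(n^{12h}C_2+n^{6h}\bigr)^{2d}.
\]
\end{notation}

\begin{thmI}
Let $p$ be unramified in $K$, with $p>C(K,n)$. Then $\rep$ is irreducible in each
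of the following cases.
\begin{enumerate}
\item Among the primes of $K$ of norm at most $n$, one is ordinary, and another
is supersingular and lies above a totally split rational prime.
\item Some prime of $K$ of norm at most $n$ is multiplicative.
\end{enumerate}
\end{thmI}

This contains Th\'eor\`eme~I of \cite{Dav}, where all the auxiliary primes are
totally split. For a multiplicative prime that is inert and not too small, Najman
and \c{T}urca\c{s} \cite{NT} have a much better bound.

\begin{thmII}
Put $n_K=2\Delta^5$. Suppose that $p>C(K,n_K)$ and that $E$ has a $K$-rational
subgroup of order $p$, on which $G_K$ acts by $\lambda\colon G_K\to\Fpx$. Then
one of the following holds.
\begin{description}
\item[Supersingular type.]\
\begin{enumerate}
\item $p\equiv3\pmod 4$.
\item Above $p$, the reduction of $E$ is everywhere additive and potentially
supersingular.
\item $\lambda^6=\chi_p^{3+(p-1)/2}$.
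\end{enumerate}
\item[Ordinary type.] For some imaginary quadratic field $L$:
\begin{enumerate}
\item $K$ contains the Hilbert class field of $L$, and $N_{K/L}$ takes all
fractional ideals of $K$ to principal ideals.
\item $p$ splits in $L$.
\item $\lambda^{12}$ is unramified outside one prime $\p_L$ of $L$ above $p$.
\item If $\q\nmid\p_L$ is a prime of $K$ with Frobenius element $\sigma_\q$, and
$N_{K/L}\q=(\alpha_\q)$, then
$\lambda^{12}(\sigma_\q)\equiv\alpha_\q^{12}\pmod{\p_L}$.
\end{enumerate}
\end{description}
\end{thmII}

\begin{remarks}\
\begin{enumerate}
\item Th\'eor\`eme~II of \cite{Dav} is this statement with $2\Delta^{Ah}$ in
place of $n_K$, where $A$ is the absolute constant in the effective Chebotarev
theorem \cite{LMO} (for instance $A=12577$, by \cite{AK}). Our bound is at most
hers whenever $Ah\ge5$. Remark~\ref{rem:A} shows that the proof also gives her
bound for any smaller admissible value of $A$.
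\item Momose and David determine the ramification of $\lambda^{12}$ from a
totally split prime, and then need such primes to generate the class group. This
is why David uses \cite{LMO}. Larson and Vaintrob \cite{LV} obtain the
classification from a general theorem on abelian varieties. Banwait and Derickx
\cite{BD} give an algorithmic version over any number field. They allow non-split
generators of the class group, using Waterhouse's list of Frobenius traces, but
still require one totally split auxiliary prime.
\end{enumerate}
\end{remarks}

\begin{thmIII}
In Theorem~II, the image of $\rep$ contains the square of every homothety in the
supersingular type, and the twelfth power of every homothety in the ordinary type.
\end{thmIII}

We keep Momose's starting point: class field theory gives a congruence for a
power of a Frobenius eigenvalue, and for large $p$ the congruence is an equality.
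The simplification comes from two observations. At a prime that is not
supersingular, the two eigenvalues are \emph{coprime}, and this alone determines
the ramification of $\lambda^{12}$. If instead all small primes are
supersingular, the $24$th powers of the eigenvalues are \emph{rational}, so the
congruence becomes an equality for every small integer of $K$, whatever its
factorisation. Thus we never have to find a prime with prescribed splitting. We
only need small integers in prescribed residue classes, and a short lattice
argument supplies them.

Section~\ref{sec:local} contains the local study. One computation in the formal
group replaces Raynaud's theorem and the table of inertia types used in
\cite{Dav}. Section~\ref{sec:compat} contains the reciprocity law and the
coprimality argument, Section~\ref{sec:crit} proves Theorem~I, and
Section~\ref{sec:shape} proves Theorems~II and~III. Besides class field theory
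and standard facts on number fields and on the reduction of elliptic curves, we
quote two results, both also used by David. One is the lemma of Bugeaud and
Gy\H{o}ry from which the constant $C_1$ comes. The other is the torsion bound of
Merel and Oesterl\'e. An input of the latter kind is to be expected, since
Theorem~II itself bounds the prime torsion of elliptic curves over $K$.

From now on $p\ge17$ is unramified in $K$, as the hypotheses of each theorem
imply, and $W\subset E[p]$ is a $K$-rational subgroup of order $p$ with character
$\lambda$. We put $\mu=\lambda^{12}$ and fix a prime $\fP$ of $\overline{\Q}$
above $p$. We often use that a root of unity of degree at most $2$ over $\Q$ has
order dividing $12$.

\section{Local study of the isogeny character}\label{sec:local}

At a multiplicative prime, $E$ is a twist of a Tate curve by a character of order
at most $2$. Hence
\begin{equation}\label{eq:tate}
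\mu=1\quad\text{or}\quad\mu=\chi_p^{12}\qquad
\text{on the decomposition group of a multiplicative prime.}
\end{equation}

\subsection{Inertia at the places above $p$}

\begin{proposition}\label{prop:atp}
Let $\p\mid p$ be a prime of $K$ with inertia group $I_\p$. There is a unique
integer $a_\p$ with $0\le a_\p\le12$ such that $\mu=\chi_p^{a_\p}$ on $I_\p$. If
$a_\p=6$, then $p\equiv3\pmod4$ and $E$ has additive, potentially supersingular
reduction at $\p$.
\end{proposition}

\begin{proof}
Uniqueness holds because $\chi_p$ has order $p-1>12$ on $I_\p$. By
\eqref{eq:tate} we may assume that $j(E)$ is integral at $\p$. Let $F$ be the
maximal unramified extension of $K_\p$, normalise the valuation by $v(p)=1$, and
let $\pi^{12}=p$. Take a short Weierstrass equation for $E$ over $K$, with
coordinates $x,y$ and discriminant of valuation $k$. The coordinates
$x/\pi^{2k}$, $y/\pi^{3k}$ give a model with good reduction over $F(\pi)$. If $W$
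injects into the reduction, then $\lambda$ is trivial on
$\Gal(\overline F/F(\pi))$, which has index $12$ in $I_\p$, so $a_\p=0$.

Otherwise $W$ lies in the formal group, whose parameter is $t=-\pi^kx/y$. Fix a
generator $P$ of $W$. For $0<i<p$ we have $t(iP)/t(P)\equiv i$ modulo the maximal
ideal, so the $t(iP)$ all have the same valuation. Write it as $a/(12(p-1))$. The
$t(iP)$ are distinct zeros of the integral power series $[p](T)/T=p+\cdots$, so
their product divides $p$. This product has valuation $a/12$, and it lies in
$\pi^{k(p-1)}F^\times$ because $W$ is Galois stable. Therefore $a$ is an integer,
and
\begin{equation}\label{eq:a}
0<a\le12,\qquad a\equiv k(p-1)\pmod{12}.
\end{equation}
Now $z=t(P)^{12}$ is a unit times $(\zeta_p-1)^a$, and the function $t^{12}$ is
defined over $K$. For $\sigma\in I_\p$ we get, modulo the maximal ideal,
\begin{equation}\label{eq:z}
\chi_p(\sigma)^a\equiv\frac{\sigma z}{z}
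=\Bigl(\frac{t(\lambda(\sigma)P)}{t(P)}\Bigr)^{12}\equiv\mu(\sigma).
\end{equation}
So $a_\p=a$.

Suppose $a=6$. If the reduction were ordinary, $[p](T)/T$ would have Weierstrass
degree $p-1$, the $t(iP)$ would be all its zeros, and $a$ would be $12$. So $\p$
is supersingular. By \eqref{eq:a}, $p\equiv3\pmod4$ and $k$ is odd. In particular
$12\nmid k$, so the reduction over $K_\p$ is additive.
\end{proof}

\subsection{Ramification and Frobenius away from $p$}

When $\mu$ is unramified at a prime $\q$, we write $\mu(\q)=\mu(\sigma_\q)$, and
we extend this notation multiplicatively to fractional ideals.

\begin{proposition}\label{prop:away}
Let $\q\nmid p$ be a prime of $K$. Then $\mu$ is unramified at $\q$, and there
are algebraic integers $\beta,\beta'$ of degree at most $2$ with
$\beta\beta'=N\q$ and $\mu(\q)\equiv\beta^{12}\pmod{\fP}$, such that:
\begin{itemize}
\item if $\q$ is multiplicative, $\{\beta,\beta'\}=\{1,N\q\}$;
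\item if $\q$ is ordinary, $\beta'=\overline\beta$, and $\beta,\beta'$ are coprime;
\item if $\q$ is supersingular, $\beta'=\overline\beta$ and
$\beta^{24}=(N\q)^{12}$.
\end{itemize}
\end{proposition}

\begin{proof}
The multiplicative case is \eqref{eq:tate}. In the other cases we apply
\cite[\S2, Theorems~2 and~3]{ST} to the Tate module $T_pE$. An element of inertia
has finite order and characteristic polynomial in $\Z[X]$, so its twelfth power
is trivial. The characteristic polynomial of $\sigma_\q$ is
$(X-\beta)(X-\overline\beta)\in\Z[X]$ with $\beta\overline\beta=N\q$, and we name
the roots so that $\lambda(\sigma_\q)\equiv\beta\pmod\fP$.

For some $m\ge1$, the numbers $\beta^m$ and $\overline\beta{}^m$ are the
Frobenius eigenvalues of the reduced curve over a finite field. If that curve is
ordinary, their sum is prime to $N\q$, so they are coprime. If it is
supersingular, a power of its Frobenius is an integer. Then
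$\beta/\overline\beta$ is a root of unity, and
$\beta^{12}=\overline\beta{}^{12}$.
\end{proof}

\section{Compatibility at and away from $p$}\label{sec:compat}

\subsection{The reciprocity law for $\mu$}

\begin{notation}
Let $\p_0=\fP\cap K$. For $\tau\in G$ and $\alpha\in K^\times$, put
\[
a_\tau=a_{\tau^{-1}\p_0},\qquad
\cN(\alpha)=\prod_{\tau\in G}\tau(\alpha)^{a_\tau}.
\]
Let $\ff$ be the product of the primes $\p\mid p$ with $a_\p\ne0$.
\end{notation}

The following formula is due to Momose \cite[Lemma~1]{Mom}.

\begin{proposition}\label{prop:rec}
If $\alpha\in K^\times$ is prime to $\ff$, then
$\mu(\alpha\OK)\equiv\cN(\alpha)\pmod\fP$.
\end{proposition}

\begin{proof}
View $\mu$ as a character of the id\`ele class group. It is trivial at the
infinite places, being a square, and it is unramified outside $\ff$. On the units
at $\p\mid\ff$ it equals $\chi_p^{a_\p}$, that is,
$u\mapsto N_{K_\p/\Q_p}(u)^{-a_\p}\bmod p$. As it is trivial on the principal
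id\`ele $\alpha$, we get
$\mu(\alpha\OK)\equiv\prod_{\p\mid\ff}N_{K_\p/\Q_p}(\alpha)^{a_\p}$. Finally,
$N_{K_\p/\Q_p}(\alpha)=\prod_{\tau\p=\p_0}\tau(\alpha)$ in $K_{\p_0}$.
\end{proof}

\subsection{From congruences to equalities}

Let $\xi\in\fP$ be an algebraic integer of degree at most $m$ whose conjugates
have absolute value at most $B$, with $B\ge1$. Its norm is a multiple of $p$, so
\begin{equation}\label{eq:size}
p>B^m\ \Longrightarrow\ \xi=0.
\end{equation}
For nonzero $\alpha\in\OK$ put
$M(\alpha)=\prod_{\tau\in G}\max(1,|\tau\alpha|)=H(\alpha)^d$. Then
$|N_{K/\Q}\alpha|\le M(\alpha)$, and the conjugates of $\cN(\alpha)$ have
absolute value at most $M(\alpha)^{12}$. By \cite[Lemma~2]{BG}, every nonzero
principal ideal $\fa\subset\OK$ has a generator $\gamma$ with
$M(\gamma)\le N\fa\cdot\exp(dC_1R)$. The next step is as in \cite{Dav}.

\begin{proposition}\label{prop:eq}
Let $\q$ be a prime of $K$ with $p>C(K,N\q)$, and let $\beta,\beta'$ be as in
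Proposition~\ref{prop:away}. Then $\q^h$ has a generator $\gamma$ such that
\begin{equation}\label{eq:two}
\prod_{\tau\in G}\tau(\gamma)^{a_\tau}=\beta^{12h},\qquad
\prod_{\tau\in G}\tau(\gamma)^{12-a_\tau}=\beta'^{\,12h}.
\end{equation}
\end{proposition}

\begin{proof}
Put $n=N\q$ and choose $\gamma$ with $M(\gamma)^{12}\le n^{12h}C_2$. By
Proposition~\ref{prop:rec}, $\xi=\cN(\gamma)-\beta^{12h}$ lies in $\fP$. If $\q$
is not multiplicative, apply \eqref{eq:size} with $m=2d$ and
$B=n^{12h}C_2+n^{6h}$. If it is, take $m=d$ and
$B=n^{12h}(C_2+1)\le(n^{12h}C_2)^2$. In both cases $\xi=0$, which is the first
equality. The second follows, since
$N_{K/\Q}(\gamma)^{12}=(\beta\beta')^{12h}$.
\end{proof}

\subsection{Reduction type away from $p$ and inertia at $p$}

\begin{proposition}\label{prop:key}
Let $\q$ be a prime of $K$ with $p>C(K,N\q)$.
\begin{enumerate}
\item If $\q$ is multiplicative, the $a_\tau$ are all $0$ or all $12$.
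\item If $\q$ is ordinary, $K$ contains an imaginary quadratic field $L$ such
that $a_\tau=12$ on one coset of $\Gal(K/L)$ in $G$ and $a_\tau=0$ on the other.
\item If $\q$ is supersingular and lies above a totally split prime $q$, the
$a_\tau$ are all $6$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) One of the products in \eqref{eq:two} is $1$. No $\tau(\gamma)$ is a unit, so
all the exponents in that product vanish.

(2) By \eqref{eq:two}, $b=\beta^{12h}$ and $\overline b$ lie in $\OK$. They are
coprime and are not units, so $b\neq\overline b$, and $L=\Q(b)$ is an imaginary
quadratic subfield of $K$. Again by \eqref{eq:two}, the prime $\tau\q$ divides
$b$ if $a_\tau>0$, and divides $\overline b$ if $a_\tau<12$. It cannot divide
both. Hence $a_\tau=12$ if $\q\mid\tau^{-1}b$, and $a_\tau=0$ otherwise. Now
$\tau^{-1}b$ equals $b$ on $\Gal(K/L)$ and $\overline b$ on the other coset, and
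$\q$ divides exactly one of $b$ and $\overline b$.

(3) We have $\cN(\gamma)^2=q^{12h}$, and the primes $\tau\q$ are distinct. Taking
valuations at $\tau\q$ gives $2ha_\tau=12h$.
\end{proof}

\section{Two irreducibility criteria}\label{sec:crit}

To prove Theorem~I, we show that each of its hypotheses contradicts the existence
of $W$.

\subsection{Different reduction types}

In the first case, parts (2) and (3) of Proposition~\ref{prop:key} both apply,
and their conclusions are incompatible.

\subsection{Multiplicative reduction}

We use the theorem of Merel and Oesterl\'e (\cite{Mer}; see \cite{DKSS} for this
form of the bound): if an elliptic curve over a number field of degree $m$ has a
rational point of prime order $p$, then $p\le(1+3^{m/2})^2$.

In the second case, Proposition~\ref{prop:key}(1) shows that $\lambda^{12}$ or
$(\chi_p\lambda^{-1})^{12}$ is unramified at all places. So $\lambda$ or
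$\chi_p\lambda^{-1}$ has order dividing $12h$. Accordingly $E$ or $E/W$ has a
point of order $p$ over a number field of degree at most $12dh$. Since $n\ge2$,
\[
p\le(1+3^{6dh})^2\le2^{24dh}\le C(K,n),
\]
a contradiction. This proves Theorem~I.\qed

\section{Shape of the isogeny character and homotheties}\label{sec:shape}

\subsection{Small representatives of residue classes}

The next lemma is Banaszczyk's transference bound \cite[Theorem~2.2]{Ban} for an
ideal lattice; that bound is applied to ideals in the same way in \cite{Small}.
We include a direct proof. It uses a classical type of test function, which to
our knowledge goes back to Ingham and, for covering radii, to Yudin.

\begin{lemma}\label{lem:cover}
Let $\fb$ be a nonzero ideal of $\OK$. Every class of $\OK/\fb$ contains an
element $\alpha$ with
\[
\frac1d\sum_{\tau\in G}|\tau\alpha|^2\le\frac14\,(\Delta\,N\fb)^{2/d}.
\]
\end{lemma}

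\begin{proof}
Identify $K\otimes\R$, normed by $\|x\|^2=\sum_\tau|\tau x|^2$, with Euclidean
$\R^d$. Put $\eta=(\Delta N\fb)^{1/d}$ and $\Lambda=\eta^{-1}\fb$. It suffices to
show that every point is within $\sqrt d/2$ of $\Lambda$. The dual lattice is the
complex conjugate of $\eta(\fb\fd)^{-1}$, where $\fd$ is the different, of norm
$\Delta$. By the inequality of arithmetic and geometric means, its nonzero
vectors have length at least $\sqrt d$. So none of them lies in the open cube
$(-1,1)^d$.

Let $\psi(y)=\prod_i\cos\pi y_i$ on $[-\frac12,\frac12]^d$ and $\psi=0$
elsewhere. Its Fourier transform $\widehat\psi$ is real. We have
$\int\|\nabla\psi\|^2=d\pi^2\int\psi^2$, so Plancherel's formula gives
$\int\|x\|^2\widehat\psi^{\,2}=\frac d4\int\widehat\psi^{\,2}$. For
$s>\sqrt d/2$, the function
\[
g(x)=(s^2-\|x\|^2)\,\widehat\psi(x)^2
\]
is therefore integrable, with positive integral. Its Fourier transform
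$s^2\psi*\psi+(2\pi)^{-2}\sum_i\partial_i\psi*\partial_i\psi$ vanishes outside
$(-1,1)^d$. Hence the periodic function $\sum_{w\in\Lambda}g(x+w)$ has only a
constant Fourier coefficient, and is positive almost everywhere. But $g(x)\le0$
for $\|x\|\ge s$. So almost every point, and then every point, is within $s$ of
$\Lambda$. Let $s$ tend to $\sqrt d/2$.
\end{proof}

\begin{definition}
Let $\J$ be the set of all primes of $K$ of norm at most $n_K=2\Delta^5$.
\end{definition}

\begin{proposition}\label{prop:small}\
\begin{enumerate}
\item The primes of $\J$ that are unramified over $\Q$ generate the class group
of $K$.
\item Suppose $K\ne\Q$, and let $\ell$ be the least prime $\ge17$ not dividing
$\Delta$. Every class of $(\OK/\ell\OK)^\times$ contains an element $\alpha$ with
$M(\alpha)\le n_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $K\ne\Q$ in both parts. Minkowski's discriminant bound then gives
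$D:=\Delta^{2/d}\ge3$.

(1) Given a nonzero ideal $\fa\subset\OK$, choose $\alpha\in\fa$ with
$\alpha\fa^{-1}+\fd=\OK$. This condition depends only on $\alpha$ modulo
$\fa\fd$, and it forces $\alpha\neq0$. By Lemma~\ref{lem:cover} and the
inequality of means, we may assume $|N_{K/\Q}\alpha|\le\Delta^2N\fa$. Then
$\alpha\fa^{-1}$ is an integral ideal in the class of $\fa^{-1}$, prime to $\fd$,
of norm at most $\Delta^2$.

(2) Since $K$ is Galois, a ramified prime divides $\Delta$ to a power at least
$d/2$, so it is at most $D$. Bertrand's postulate gives
$\ell\le\max(17,2D)\le17D/3$. For the element $\alpha$ given by
Lemma~\ref{lem:cover} with $\fb=\ell\OK$, we obtain
\[
M(\alpha)^{2/d}\le\frac1d\sum_\tau\bigl(1+|\tau\alpha|^2\bigr)
\le1+\frac{\ell^2D}4\le9D^3\le D^5.\qedhere
\]
\end{proof}

\subsection{The two shapes of the isogeny character}\label{ssec:two}

We now prove Theorem~II. Assume $p>C(K,n_K)$. No prime of $\J$ divides $p$, and
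by Theorem~I none is multiplicative. So either they are all supersingular or one
of them is ordinary.

\subsubsection{Supersingular type}

\begin{proposition}\label{prop:ss}
If every prime of $\J$ is supersingular, then $\lambda$ is of supersingular type.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:away}, the relation
\begin{equation}\label{eq:ss}
\mu(\fa)^2\equiv(N\fa)^{12}\pmod p
\end{equation}
holds on the group of ideals generated by $\J$.

We first show that all the $a_\tau$ equal $6$. If $K=\Q$, this is
Proposition~\ref{prop:key}(3) with $q=2$. Suppose $K\ne\Q$, and let
$\alpha\in\OK$ be nonzero with $M(\alpha)\le n_K$. Its prime factors lie in $\J$,
so \eqref{eq:ss} and Proposition~\ref{prop:rec} give
$\cN(\alpha)\equiv\pm N_{K/\Q}(\alpha)^6\pmod\fP$. By \eqref{eq:size}, with $m=d$
and $B=n_K^{12}+n_K^6$, this is an equality. Squaring it, we get
\[
\prod_{\tau\in G}\tau(\alpha)^{e_\tau}=1,\qquad
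\text{where } e_\tau=2a_\tau-12\in[-12,12].
\]
By Proposition~\ref{prop:small}(2), the same identity holds for every $\alpha$ in
the finite group $(\OK/\ell\OK)^\times$.

Fix a prime $\fl\mid\ell$ of $K$, with residue degree $f$ and Frobenius
$\phi\in G$. Given $\rho\in G$, choose $\alpha$ such that $\rho(\alpha)$
generates $(\OK/\fl)^\times$ and is $1$ modulo the other primes above $\ell$.
Modulo $\fl$, only the factors with $\tau=\phi^i\rho$ contribute, and the
identity says that
\[
\ell^f-1\quad\text{divides}\quad\sum_{i=0}^{f-1}e_{\phi^i\rho}\,\ell^i .
\]
The sum has absolute value at most $12(\ell^f-1)/(\ell-1)<\ell^f-1$, so it is
zero. Thus $\ell\mid e_\rho$, whence $e_\rho=0$ and $a_\rho=6$.

Assertions 1 and 2 now follow from Proposition~\ref{prop:atp}. Moreover
$\cN=N_{K/\Q}^6$, so \eqref{eq:ss} holds for the principal ideals prime to $p$,
by Proposition~\ref{prop:rec}. By Proposition~\ref{prop:small}(1) it holds for
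all ideals prime to $p$, which means that $\lambda^{24}=\chi_p^{12}$. The
character $\varepsilon=\lambda^6\chi_p^{-3}$ thus has order dividing
$\gcd(4,p-1)=2$. As $(p-1)/2$ is odd,
$\varepsilon=\varepsilon^{(p-1)/2}=\chi_p^{(p-1)/2}$. This is assertion~3.
\end{proof}

\subsubsection{Ordinary type}

\begin{proposition}\label{prop:ord}
If some prime of $\J$ is ordinary, then $\lambda$ is of ordinary type.
\end{proposition}

\begin{proof}
Let $L$ be the field given by Proposition~\ref{prop:key}(2). Replacing $\fP$ by
its complex conjugate exchanges the two cosets, so we may assume that $a_\tau=12$
on $\Gal(K/L)$. Then $\cN=N_{K/L}^{12}$. Put $\p_L=\fP\cap L$. By the definition
of the $a_\tau$, we have $a_\p=12$ above $\p_L$ and $a_\p=0$ above
$\overline{\p}_L$. In particular $\p_L\ne\overline{\p}_L$. This gives
assertions 2 and~3.

Consider the fractional ideals $\fa$ of $K$, prime to $\p_L$, such that
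\[
N_{K/L}\fa=(\alpha)\ \text{ for some }\alpha\in L^\times,\qquad
\mu(\fa)\equiv\alpha^{12}\pmod{\p_L}.
\]
The choice of generator does not affect $\alpha^{12}$. These ideals form a group
$S$, and $S$ contains the principal ideals prime to $\p_L$ by
Proposition~\ref{prop:rec}.

Let $\q\in\J$ be unramified over $\Q$, and put $\fn=N_{K/L}\q$. By
Propositions~\ref{prop:away} and~\ref{prop:eq}, $\mu(\q)\equiv\beta^{12}$, where
$\beta^{12h}$ lies in $L$ and generates $\fn^{12h}$. If $\beta\in L$, then
$\fn=(\beta)$ and $\q\in S$. If not, $\beta^{12h}\in L\cap\Q(\beta)=\Q$, so
$\fn=\overline\fn$. As $\fn$ is a power of an unramified prime of $L$, it is then
generated by a rational integer $m$. Thus $(\beta/m)^{12h}=\pm1$, so $\beta/m$ is
a root of unity and $\beta^{12}=m^{12}$. Again $\q\in S$.

By Proposition~\ref{prop:small}(1), $S$ contains every ideal prime to $\p_L$.
This proves assertion~4 and shows that $N_{K/L}$ is trivial on the class group.
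Let $H_L$ be the Hilbert class field of $L$. The Artin symbol of an ideal $\fa$
in $KH_L/K$ restricts on $H_L$ to the symbol of $N_{K/L}\fa$, which is trivial.
Hence $KH_L=K$, which is assertion~1.
\end{proof}

The proof of Theorem~II is complete.

\begin{remark}\label{rem:A}
The constant $A$ in David's bound has, by definition, the following property: in
a Galois number field of discriminant $\Delta'$, each conjugacy class is the
Frobenius class of an unramified prime at most $2|\Delta'|^A$. The Hilbert class
field of $K$ is Galois over $\Q$, with $|\Delta'|=\Delta^h$. So each ideal class
of $K$ contains a prime above a totally split $q\le2\Delta^{Ah}$. Now replace
$n_K$ by $2\Delta^{Ah}$, with $p$ unramified in $K$ as in \cite{Dav}.
Proposition~\ref{prop:small}(1) remains true. Proposition~\ref{prop:small}(2) is
not needed, because Proposition~\ref{prop:key}(3) gives $a_\tau=6$ in
Proposition~\ref{prop:ss} directly. The rest of \S\ref{ssec:two} is unchanged.
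This gives David's statement for every admissible $A$, even if $Ah<5$.
\end{remark}

\subsection{Homotheties in the image of $\rep$}

We deduce Theorem~III as David does. In a basis adapted to $W$, the
representation $\rep$ is triangular with diagonal $(\lambda,\chi_p\lambda^{-1})$.
The $p$th power of a triangular matrix with diagonal $(c,c)$ is the homothety
$c$, so it suffices to produce such diagonals. Let $u\in\Fpx$, and for each
$\p\mid p$ choose $g_\p\in I_\p$ with $\chi_p(g_\p)=u$.

In the supersingular type, return to the proof of Proposition~\ref{prop:atp},
with $a=6$. We claim that $3\mid k$. Otherwise $j(E)$, which is a cube divided by
the discriminant, would reduce to $0$, and \eqref{eq:a} would give
$p\equiv1\pmod3$. The reduction would then be ordinary
\cite[Example~V.4.4]{Sil}. So $t^4$ is defined over $K$, and the computation
\eqref{eq:z} with $z=t(P)^4$ gives $\lambda^4=\chi_p^2$ on $I_\p$. Hence
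$g_\p^4$ has diagonal $(u^2,u^2)$.

In the ordinary type, take $\p\mid\p_L$ and $\p'\mid\overline{\p}_L$. Then
$a_\p=12$ and $a_{\p'}=0$, so $(g_\p g_{\p'})^{12}$ has diagonal
$(u^{12},u^{12})$.\qed

\begin{thebibliography}{99}

\bibitem{AK} J.-H. Ahn and S.-H. Kwon. An explicit upper bound for the least
prime ideal in the Chebotarev density theorem. \emph{Ann. Inst. Fourier},
69:1411--1458, 2019.

\bibitem{Ban} W. Banaszczyk. New bounds in some transference theorems in the
geometry of numbers. \emph{Math. Ann.}, 296:625--635, 1993.

\bibitem{BD} B.~S. Banwait and M. Derickx. Explicit isogenies of prime degree
over number fields. arXiv:2203.06009.

\bibitem{BG} Y. Bugeaud and K. Gy\H{o}ry. Bounds for the solutions of unit
equations. \emph{Acta Arith.}, 74:67--80, 1996.

\bibitem{Dav} A. David. Caract\`ere d'isog\'enie et crit\`eres
d'irr\'eductibilit\'e. arXiv:1103.3892.

\bibitem{DKSS} M. Derickx, S. Kamienny, W. Stein and M. Stoll. Torsion points on
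elliptic curves over number fields of small degree. \emph{Algebra Number Theory},
17:267--308, 2023.

\bibitem{LMO} J.~C. Lagarias, H.~L. Montgomery and A.~M. Odlyzko. A bound for the
least prime ideal in the Chebotarev density theorem. \emph{Invent. Math.},
54:271--296, 1979.

\bibitem{LV} E. Larson and D. Vaintrob. Determinants of subquotients of Galois
representations associated to abelian varieties. \emph{J. Inst. Math. Jussieu},
13:517--559, 2014.

\bibitem{Maz} B. Mazur. Rational isogenies of prime degree. \emph{Invent. Math.},
44:129--162, 1978.

\bibitem{Mer} L. Merel. Bornes pour la torsion des courbes elliptiques sur les
corps de nombres. \emph{Invent. Math.}, 124:437--449, 1996.

\bibitem{Mom} F. Momose. Isogenies of prime degree over number fields.
\emph{Compositio Math.}, 97:329--348, 1995.

\bibitem{NT} F. Najman and G.~C. \c{T}urca\c{s}. Irreducibility of mod $p$ Galois
representations of elliptic curves with multiplicative reduction over number
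fields. arXiv:2004.07611.

\bibitem{Se} J.-P. Serre. Propri\'et\'es galoisiennes des points d'ordre fini des
courbes elliptiques. \emph{Invent. Math.}, 15:259--331, 1972.

\bibitem{ST} J.-P. Serre and J. Tate. Good reduction of abelian varieties.
\emph{Ann. of Math. (2)}, 88:492--517, 1968.

\bibitem{Sil} J.~H. Silverman. \emph{The arithmetic of elliptic curves}. Graduate
Texts in Mathematics 106, Springer, 1986.

\bibitem{Small} \emph{Small height generators of ideals in number fields}.
Preprint, arXiv:2612.21063, 2026.

\end{thebibliography}

\end{document}
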